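\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\title{Convex Cones and Crooked Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Einth}{\mathsf{Ein}^3}
\newcommand{\V}{\mathsf{V}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\begin{abstract}
Burelle, Charette, Francoeur and Goldman showed that eight photons decide whether two crooked surfaces in the $3$-dimensional Einstein universe are disjoint. We give a short proof of their criterion. A crooked surface determines two convex cones in a symplectic vector space, and each of its points is a Lagrangian plane meeting both cones. The criterion then follows by comparing signs in a $4\times 4$ matrix.
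\end{abstract}
\maketitle

\section{Introduction}

\emph{Crooked surfaces} are the walls used to build Schottky groups acting on the Einstein universe $\Einth$. The walls of a Schottky domain must be pairwise disjoint, so one needs a way to tell when two of them meet.

Drumm~\cite{Drumm} introduced \emph{crooked planes} in Minkowski space, and Drumm--Goldman~\cite{DG} determined when two are disjoint (see also~\cite{BCDG}). Crooked surfaces are their conformal compactifications, first studied by Frances~\cite{Frances}. Charette--Francoeur--Lareau-Dussault~\cite{CFL} constructed disjoint families of them. Danciger--Gu\'eritaud--Kassel~\cite{DGK} defined crooked planes in anti-de Sitter space and gave a disjointness criterion there, and Goldman~\cite{Goldman} showed that these planes also extend to crooked surfaces.

A crooked surface consists of two \emph{wings} and a \emph{stem}. The stem is bounded by four photons, which we call the \emph{edges}. Our purpose is to give a simpler proof of the general criterion, due to Burelle--Charette--Francoeur--Goldman.

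\begin{thm}[{\cite[Theorem 3]{BCFG}}]\label{main}
Two crooked surfaces in $\Einth$ are disjoint precisely when no edge of either surface meets the other surface.
\end{thm}

The proof in~\cite{BCFG} treats the pieces separately, and most of the work concerns the stems. To compare a photon with a stem, it locates the point where the photon crosses the Einstein torus containing the stem, and studies a triple intersection of light cones by means of a determinant. To compare two stems, it classifies the intersections of two Einstein tori and shows that they are non-contractible. These steps use both the quadric model and the Lagrangian model of $\Einth$.

We replace these steps by one observation: every point of a crooked surface, whether on a wing or on the stem, is a Lagrangian plane meeting each of two simplicial cones. The hypothesis on the edges selects one cone for each surface, in such a way that no vector of the first is symplectically orthogonal to a vector of the second. No Lagrangian can meet both of these cones, so the surfaces are disjoint. The argument starts from the definitions and uses neither topology nor the classification of pairs of tori.

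The description of crooked surfaces by symplectic bases comes from~\cite[\S5]{BCFG}, as do the inequalities in Lemma~\ref{photon} and their derivation for the wings. Our two cones projectivize to the closures of a \emph{symplectic simplex} and its \emph{dual}, in the sense of work of Burelle and Kassel described in the survey~\cite[\S4.3]{Kassel}. They define a crooked half-space as the set of Lagrangians meeting such a simplex, and use duality of simplices to construct Schottky groups. Lemmas~\ref{cover} and~\ref{dual} are elementary parts of that picture, and we prove them directly. The contribution here is the deduction of Theorem~\ref{main} from these two facts.

Finally, we show that the inequalities for anti-de Sitter crooked planes follow from a single symplectic product.

\section*{Notations and terminology}

For linearly independent vectors $\vv{x}_1,\dots,\vv{x}_k$, let $\cone(\vv{x}_1,\dots,\vv{x}_k)$ be the set of their \emph{nonzero} linear combinations with nonnegative coefficients. We call the $\vv{x}_i$ its \emph{generators}. Real numbers have \emph{the same sign} if they are all positive or all negative.

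In a symplectic vector space $(\V,\omega)$, we say that $\vv{p}$ \emph{avoids} a cone $K$ if $\omega(\vv{p},\vv{x})\neq 0$ for every $\vv{x}\in K$. By linearity, this holds if and only if $\omega(\vv{p},\cdot)$ has the same sign on all the generators of $K$.

\section{The symplectic model}

We recall the definitions, following~\cite[\S\S4--5]{BCFG}. See~\cite{Primer} for background.

\subsection{Points and photons}

Let $(\V,\omega)$ be a real symplectic vector space of dimension $4$. The \emph{Einstein universe} $\Einth$ is the set of \emph{Lagrangians}, that is, of $2$-planes in $\V$ on which $\omega$ vanishes. For $\vv{p}\neq 0$, the \emph{photon} $[\vv{p}]$ is the set of Lagrangians containing $\vv{p}$. Two vectors lie in a common Lagrangian exactly when they are orthogonal, so
\begin{equation}\label{meet}
[\vv{p}]\cap[\vv{q}]\neq\emptyset \quad\Longleftrightarrow\quad \omega(\vv{p},\vv{q})=0.
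\end{equation}

\subsection{Wings and stems}

Let $\vv{u}_+,\vv{u}_-,\vv{v}_+,\vv{v}_-$ be a basis of $\V$ with
\begin{equation}\label{basis}
\omega(\vv{u}_+,\vv{v}_-)=\omega(\vv{u}_-,\vv{v}_+)=1,
\end{equation}
the other four pairs of basis vectors being orthogonal. This basis defines a \emph{crooked surface} $C=\mathcal{W}_+\cup\mathcal{W}_-\cup\mathcal{S}$. Its \emph{wings} are
\[
\mathcal{W}_+=\bigcup_{\vv{x}\in\cone(\vv{u}_+,\vv{v}_+)}[\vv{x}],
\qquad
\mathcal{W}_-=\bigcup_{\vv{x}\in\cone(\vv{u}_-,-\vv{v}_-)}[\vv{x}].
\]
They contain the four \emph{edges} $[\vv{u}_+],[\vv{v}_+],[\vv{v}_-],[\vv{u}_-]$.

The \emph{stem} $\mathcal{S}$ consists of the Lagrangians of the form
\[
L=\R(a\vv{u}_++d\vv{v}_-)+\R(b\vv{u}_-+c\vv{v}_+)
\]
which are \emph{timelike} with respect to $P_0=\R\vv{v}_++\R\vv{v}_-$ and $P_\infty=\R\vv{u}_++\R\vv{u}_-$. This means that the Maslov index of $(P_0,L,P_\infty)$ is $\pm2$. In other words, the quadratic form $\omega(\pi_0\vv{x},\pi_\infty\vv{x})$ is definite on $L$, where $\pi_0,\pi_\infty$ are the projections of $\V=P_0\oplus P_\infty$. In the displayed basis of $L$ this form is diagonal with entries $-ad$ and $-bc$, so the condition is $abcd>0$. Rescaling the two vectors gives
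\begin{equation}\label{stem}
\mathcal{S}=\{\R(\vv{u}_++\lambda\vv{v}_-)+\R(\vv{v}_++\mu\vv{u}_-) \mid \lambda\mu>0\}.
\end{equation}

\section{Disjoint crooked surfaces}

We attach two cones to the crooked surface $C$:
\begin{align*}
K_+&:=\cone(\vv{u}_+,\vv{v}_+,\vv{u}_-,-\vv{v}_-),\\
K_-&:=\cone(\vv{u}_+,\vv{v}_+,-\vv{u}_-,\vv{v}_-).
\end{align*}

\begin{lem}\label{cover}
Every Lagrangian $L\in C$ meets both $K_+$ and $K_-$.
\end{lem}
\begin{proof}
If $L\in\mathcal{W}_+$, it contains a vector of $\cone(\vv{u}_+,\vv{v}_+)\subset K_+\cap K_-$. If $L\in\mathcal{W}_-$, it contains some $\vv{x}\in\cone(\vv{u}_-,-\vv{v}_-)$, and then $\vv{x}\in K_+$ and $-\vv{x}\in K_-$. If $L\in\mathcal{S}$, consider the two vectors in~\eqref{stem}. When $\lambda,\mu<0$, the first is in $K_+$ and the second is in $K_-$. When $\lambda,\mu>0$, the first is in $K_-$ and the second is in $K_+$.
\end{proof}

\begin{lem}\label{dual}
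If $\vv{p}$ avoids $K_+$ and $\vv{q}$ avoids $K_-$, then $\omega(\vv{p},\vv{q})\neq0$.
\end{lem}
\begin{proof}
Changing the sign of $\vv{p}$ if necessary, assume that $\omega(\vv{p},\cdot)$ is negative on $K_+$. By~\eqref{basis},
\[
\vv{p}=\omega(\vv{p},\vv{v}_-)\,\vv{u}_+-\omega(\vv{p},\vv{u}_-)\,\vv{v}_+
+\omega(\vv{p},\vv{v}_+)\,\vv{u}_--\omega(\vv{p},\vv{u}_+)\,\vv{v}_-.
\]
The coefficients of $\vv{u}_+,\vv{v}_+,\vv{u}_-,\vv{v}_-$ have signs $+,+,-,+$. Thus $\vv{p}$ belongs to $K_-$, which $\vv{q}$ avoids.
\end{proof}

\begin{lem}\label{photon}
If a photon $[\vv{p}]$ misses both wings of $C$, then
\begin{equation}\label{ineq}
\omega(\vv{p},\vv{u}_+)\,\omega(\vv{p},\vv{v}_+)>0,
\qquad
\omega(\vv{p},\vv{u}_-)\,\omega(\vv{p},\vv{v}_-)<0.
\end{equation}
A vector satisfying~\eqref{ineq} avoids $K_+$ or $K_-$.
\end{lem}
\begin{proof}
By~\eqref{meet}, $\vv{p}$ avoids $\cone(\vv{u}_+,\vv{v}_+)$ and $\cone(\vv{u}_-,-\vv{v}_-)$, which is~\eqref{ineq}. Given~\eqref{ineq}, the vector $\vv{p}$ avoids $K_+$ if $\omega(\vv{p},\vv{u}_+)$ and $\omega(\vv{p},\vv{u}_-)$ have the same sign, and it avoids $K_-$ otherwise.
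\end{proof}

Now let $C'$ be a second crooked surface, with basis $\vv{u}'_\pm,\vv{v}'_\pm$ and cones $K'_\pm$. The next statement contains Theorem~\ref{main}.

\begin{thm}\label{full}
The following are equivalent:
\begin{enumerate}
\item $C$ and $C'$ are disjoint.
\item No edge of either surface meets the other surface.
\item No edge of either surface meets a wing of the other.
\item For some $K\in\{K_+,K_-\}$ and $K'\in\{K'_+,K'_-\}$, with generators $\vv{x}_i$ and $\vv{x}'_j$, the sixteen numbers $\omega(\vv{x}_i,\vv{x}'_j)$ have the same sign.
\end{enumerate}
\end{thm}
\begin{proof}
A crooked surface contains its edges and its wings, so $(1)\Rightarrow(2)\Rightarrow(3)$.

Assume (3). By Lemma~\ref{photon}, each of the vectors
\[
\vv{u}'_+,\quad \vv{v}'_+,\quad \vv{v}'_-,\quad \vv{u}'_-
\]
avoids $K_+$ or $K_-$. Consecutive vectors in this list are orthogonal, so by Lemma~\ref{dual} all four avoid the same cone $K\in\{K_+,K_-\}$. By symmetry, the four vectors $\vv{u}_\pm,\vv{v}_\pm$ all avoid the same cone $K'\in\{K'_+,K'_-\}$.

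Up to sign, these eight vectors are the generators $\vv{x}'_j$ of $K'$ and $\vv{x}_i$ of $K$. Consider the matrix $\big(\omega(\vv{x}_i,\vv{x}'_j)\big)$. The entries of each column have the same sign because $\vv{x}'_j$ avoids $K$. The entries of each row have the same sign because $\vv{x}_i$ avoids $K'$. Hence all the entries have the same sign, which is (4).

Assume (4). By bilinearity, $\omega(\vv{x},\vv{x}')\neq0$ for all $\vv{x}\in K$ and $\vv{x}'\in K'$, so no Lagrangian meets both $K$ and $K'$. By Lemma~\ref{cover}, a point of $C\cap C'$ would be such a Lagrangian. This proves (1).
\end{proof}

The explicit form of the criterion in~\cite{BCFG} also follows. If $\vv{p}$ satisfies~\eqref{ineq}, then it avoids $K_+$ or $K_-$, so by Lemma~\ref{cover} it lies in no Lagrangian of $C$. Thus $[\vv{p}]$ misses $C$ if and only if~\eqref{ineq} holds, and condition (2) amounts to two inequalities for each of the eight edges.

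Since the edges lie in the wings, the implication $(3)\Rightarrow(1)$ also gives:

\begin{cor}\label{wings}
Two crooked surfaces are disjoint if and only if the wings of one are disjoint from the wings of the other.
\end{cor}

\section{Anti-de Sitter crooked planes}

Let $(\V_0,\omega_0)$ be a symplectic plane, and take $\V=\V_0\oplus\V_0$ with $\omega=\omega_0\oplus-\omega_0$. Sending a map to its graph embeds $\SL(\V_0)$, the double cover of anti-de Sitter space, in $\Einth$. For $f\in\SL(\V_0)$ and $\vv{a},\vv{b}\in\V_0$ with $\omega_0(\vv{b},\vv{a})=\frac12$, the basis
\begin{align*}
\vv{u}_+&=(\vv{b},-f\vv{b}), & \vv{v}_+&=(\vv{b},f\vv{b}),\\
\vv{u}_-&=(-\vv{a},f\vv{a}), & \vv{v}_-&=(\vv{a},f\vv{a})
\end{align*}
defines a crooked surface $C(f;\vv{a},\vv{b})$. These are the surfaces associated in~\cite[\S6]{BCFG} to right anti-de Sitter crooked planes based at $f$.

\begin{cor}
The surfaces $C(I;\vv{a},\vv{b})$ and $C(f;\vv{a}',\vv{b}')$ are disjoint if and only if
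\[
|\omega_0(\vv{x},\vv{x}')|>|\omega_0(\vv{x},f\vv{x}')|
\]
for all $\vv{x}\in\{\vv{a},\vv{b}\}$ and $\vv{x}'\in\{\vv{a}',\vv{b}'\}$.
\end{cor}
\begin{proof}
The wings of the two surfaces are the unions of the photons $[(\vv{x},s\vv{x})]$ and $[(\vv{x}',tf\vv{x}')]$ respectively, where $s,t\in[-1,1]$. By Corollary~\ref{wings} and~\eqref{meet}, the surfaces are disjoint exactly when
\[
\omega\big((\vv{x},s\vv{x}),(\vv{x}',tf\vv{x}')\big)
=\omega_0(\vv{x},\vv{x}')-st\,\omega_0(\vv{x},f\vv{x}')
\]
never vanishes. Since $st$ ranges over $[-1,1]$, this is the stated condition.
\end{proof}

These are the four inequalities of~\cite[\S6]{BCFG}, where they are translated into the condition on distances between horocycles found in~\cite[Theorem 3.2]{DGK}.

\end{document}
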